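\documentclass[conference, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbf{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Feedback Capacity of Multicarrier Interference Channels with Arbitrary Bursts and Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $2$-user interference channels with output feedback whose four channel matrices form an arbitrary stationary ergodic process. The receivers know this process and the transmitters learn it with unit delay. In the linear deterministic setup we determine the capacity region. Mishra, Wang and Diggavi had found it for symmetric subcarriers with memoryless on-off interference and a single burst probability common to all subcarriers; we remove all of these restrictions. In the setup with Gaussian noise we determine the whole capacity region to within $4.6$ bits per user and per subcarrier (or antenna), uniformly over the fading law. Earlier gaps for fading channels depend on the law and are infinite for bursty links. One scheme gives both results: each transmitter acts as a source and, at the same time, as a relay that hashes the entire history of interference. We also obtain the generalized degrees of freedom region for unequal burst probabilities and an exact criterion for separability of the subcarriers.
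\end{abstract}

\section{Introduction}
Interference in a multicarrier network comes and goes with the traffic of neighbouring cells. Some subcarriers are hit more often than others, the two users are seldom affected alike, and a burst usually lasts for several time slots. Feedback tells a transmitter what went wrong, but only after the fact. This paper asks which rates such feedback supports when the statistics of the links are arbitrary.

Suh and Tse \cite{ST} found the feedback capacity region of the static interference channel, exactly in the linear deterministic model of \cite{ADT} and within $2$ bits in the Gaussian model; see \cite{AAW} for several antennas. Bursty interference was studied without feedback in \cite{KPV}, and with feedback, on a single carrier, in \cite{WSDV}. The work closest to ours is that of Mishra, Wang and Diggavi \cite{MWD}. They treat $M$ symmetric subcarriers with fixed direct links. In each subcarrier one Bernoulli state switches both cross links, the states are i.i.d.\ in time, and all have the same mean $p$. They obtain the deterministic capacity region and, with Gaussian noise, outer bounds and the symmetric generalized degrees of freedom (GDoF).

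Results are also known for some other fading laws. Vahid, Maddah-Ali and Avestimehr \cite{VMA} found the capacity region for four i.i.d.\ binary links, and discussed non-homogeneous links. The degrees of freedom with several antennas and i.i.d.\ fading were found in \cite{TMPS,VV}. Sebastian, Karakus and Diggavi \cite{SKD} approximated the capacity region for independent scalar fading links within $c_{JG}+2$ bits, where $c_{JG}$ is the logarithmic Jensen's gap of the fading law. As they point out, $c_{JG}=\infty$ for bursty links. The next example shows that unequal burst probabilities already change the nature of the problem.

\paragraph*{Toy example}
Take two deterministic subcarriers, each with one direct level and one interfering level. Interference is present with probability $p_1=\frac12$ in the first and $p_2=1$ in the second. If the probabilities were equal, separate coding would achieve the symmetric capacity \cite[Corollary~1]{MWD}. Here it gives $\frac23+\frac12=\frac76$, and one can do better. Let both users send fresh symbols in every slot of the first subcarrier. In half of the slots both receivers get a sum $a+b$. Each such collision is resolved by one slot of the second subcarrier, in which $Tx_1$ alone sends $a$ and both receivers hear it. The users share the other half of the slots of the second subcarrier. This gives rate $\frac54$ to each, which turns out to be optimal.

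In the example, fresh information is placed where it is least likely to leak to the wrong receiver, and the remaining room is filled with symbols that help both receivers. We show that this principle is always optimal. Our contributions are the following.
\begin{itemize}
\item We find the deterministic capacity region for every stationary ergodic process of channel matrices. For subcarriers with fixed direct links, or with conditionally independent fading, it has a closed form.
\item We find the Gaussian capacity region within $M\log_2 24$ bits, for every such process with a finite logarithmic moment. For multicarrier channels we also show that the Gaussian and deterministic regions are within $9M$ bits of each other.
\end{itemize}
As in \cite{MWD,WSDV,VMA}, all terminals learn the whole state, whereas \cite{SKD} needs only local states. For static and Rayleigh channels the gaps in \cite{ST,AAW,SKD} are smaller than ours. What is new in our gap is that it holds for all fading laws at once.

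Several ingredients are borrowed. The outer bound uses the genie of \cite{ST,WSDV,MWD}. The inner bound is a form of quantize-map-and-forward \cite{ADT} and noisy network coding \cite{LKEC}, which in the deterministic case becomes hash-and-forward \cite{Kim}. Compress-and-forward methods were applied to intermittent feedback in \cite{KWD,Zaidi} and to a relay shared by two users in \cite{RHZYC}. Retransmission of overheard signals is familiar from \cite{MAT,VMA}. The step that makes our bounds meet is to split each transmitter into a source and a relay, and to let the relay record both the interference suffered and the interference caused. No receiver has to decode any part of the other message, and the problem decouples into one optimization per transmitter.

Sections~\ref{sec:model} and \ref{sec:main} give the model and the results. Outer and inner bounds are proved in Sections~\ref{sec:outer} and \ref{sec:inner}, and Section~\ref{sec:gdof} treats the GDoF. Three auxiliary lemmas are proved in the Appendix.

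\section{Notation and Setup}\label{sec:model}
For $i\in\{1,2\}$, transmitter $Tx_i$ has a message $W_i$ for receiver $Rx_i$, and $i'$ denotes the other user. We write $Y^t=(Y[1],\dots,Y[t])$ and $x^+=\max(x,0)$.

\paragraph*{Channel model}
At time $t$, $Rx_i$ observes
\begin{align}
Y_i[t]=D_i[t]X_i[t]+V_{i'}[t],\qquad V_{i'}[t]=C_{i'}[t]X_{i'}[t]+Z_i[t].
\end{align}
Here $D_i$ and $C_i$ are the direct and cross matrices leaving $Tx_i$. We take them square, which loses nothing because they can be padded with zeros.

In the linear deterministic (LD) setup, signals lie in $\mathbb{F}^q$ for a finite field $\mathbb{F}$, the noise is zero, and $\log$ and $\exp$ have base $|\mathbb{F}|$. In the Gaussian noise (GN) setup, signals lie in $\mathbb{C}^M$, the $Z_i[t]\sim\mathcal{CN}(0,I)$ are independent, and the base is $2$. Each input coordinate must then satisfy $\frac1N\sum_{t=1}^N|x_{i,j}[t]|^2\le1$.

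\paragraph*{Subcarrier channel model}
A GN channel is \emph{multicarrier} if its matrices are diagonal. An LD channel is multicarrier if $D_i[t]$ and $C_i[t]$ are block diagonal with blocks $\mathbf{G}_j^{q_j-n_{i,j}[t]}$ and $\mathbf{G}_j^{q_j-k_{i,j}[t]}$, $1\le j\le M$, where $\mathbf{G}_j$ is the $q_j\times q_j$ down-shift matrix. In subcarrier $j$, the top $n_{i,j}[t]$ levels of $Tx_i$ then reach $Rx_i$, and its top $k_{i,j}[t]$ levels reach $Rx_{i'}$.

\paragraph*{Interference statistics}
The four matrices at time $t$ are functions of a state $S[t]$ in a standard Borel space. The process $\bS=(S[t])_{t\in\mathbb{Z}}$ is stationary and ergodic, and $S_{<0}=(S[t])_{t<0}$. In the GN setup we assume $\E\log(1+\|D_i\|+\|C_i\|)<\infty$.

The \emph{symmetric bursty model} is the following special case. In the LD setup $n_{i,j}[t]=n_j$ and $k_{i,j}[t]=S_j[t]k_j$. In the GN setup the direct and cross gains of subcarrier $j$ are $g_{D,j}$ and $S_j[t]g_{I,j}$. The vectors $(S_1[t],\dots,S_M[t])\in\{0,1\}^M$ are i.i.d.\ in time, and $p_j=\E S_j[t]$. The model of \cite{MWD} is the case $p_1=\dots=p_M$.

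\paragraph*{Rate requirements}
The message $W_i$ is uniform on $\lceil\exp(NR_i)\rceil$ values. Messages, noises and $\bS$ are mutually independent. The input $X_i[t]$ is a function of $(W_i,Y_i^{t-1},S^{t-1})$, and $Rx_i$ decodes from $(Y_i^N,S^N)$. The capacity region $\mathcal{C}$ is the closure of the set of rate pairs for which both error probabilities can be made to vanish. We put $C_{sym}=\max\{R:(R,R)\in\mathcal{C}\}$ and
\[
\mathcal{A}\ominus g=\{((R_1-g)^+,(R_2-g)^+):(R_1,R_2)\in\mathcal{A}\}.
\]

\section{Main Results}\label{sec:main}
A \emph{test input} is a pair $(Q,X)$ that is a measurable function of a finite window $S[-m],\dots,S[-1]$ and of independent randomness. Here $Q$ lies in a standard Borel space and $X$ is a channel input, with $\E|x_j|^2\le1$ for all $j$ in the GN setup. For $Tx_i$, its \emph{information} and its \emph{leakage} are
\begin{align}
a_i=I(X;D_iX+Z,\,C_iX+Z'\mid Q,\bS),\qquad b_i=I(X;C_iX+Z'\mid Q,\bS). \label{eq:ab}
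\end{align}
The matrices are taken at time $0$, and $Z,Z'$ are independent copies of the noise. Let $\mathcal{T}_i$ be the set of all pairs $(a_i,b_i)$, and define
\begin{align}
\Phi_i(\mu)=\sup_{(a,b)\in\mathcal{T}_i}(\mu a-b),\qquad
\Gamma_i=\begin{cases}\E\rank[D_i\;\,C_{i'}]&\text{(LD)},\\
\E\log\det(I+D_iD_i^*+C_{i'}C_{i'}^*)+M\log3&\text{(GN)}.\end{cases}
\end{align}
Let $\mathcal{R}$ be the set of nonnegative rate pairs such that
\begin{align}
R_i+\mu R_{i'}\le\Gamma_i+\Phi_{i'}(\mu)\qquad\text{for all }\mu\ge0,\ i\in\{1,2\}. \label{eq:region}
\end{align}

\begin{theorem}[LD setup capacity]\label{thm:LD}
In the LD setup, $\mathcal{C}=\mathcal{R}$. The region is evaluated as follows.

(a) Let $\nu$ be the conditional law of $S[0]$ given $S_{<0}$. For $X\sim P$, put $\psi(P,s)=\mu H(D_i(s)X,C_i(s)X)-H(C_i(s)X)$. Then
\begin{align}
\Phi_i(\mu)=\E\max_P\int\psi(P,s)\,\nu(ds). \label{eq:oneslot}
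\end{align}
For i.i.d.\ states this is a single maximization over distributions $P$ on $\mathbb{F}^q$.

(b) In a multicarrier channel, suppose that the direct strengths $n_{i,j}$ are constant, or that the pairs $(n_{i,j}[0],k_{i,j}[0])$, $1\le j\le M$, are conditionally independent given $S_{<0}$. Then
\begin{align}
\Phi_i(\mu)=\sum_{j=1}^M\sum_{l=1}^{q_j}\E\Big(\mu\,\mathbb{P}\big(\max(n_{i,j}[0],k_{i,j}[0])\ge l\mid S_{<0}\big)-\mathbb{P}\big(k_{i,j}[0]\ge l\mid S_{<0}\big)\Big)^+. \label{eq:levels}
\end{align}

(c) In the symmetric bursty model, $\mathcal{C}$ is the polygon of nonnegative pairs with
\begin{align}
R_i+\mu R_{i'}\le\sum_{j=1}^M\Big[(1+\mu)n_j+p_j(k_j-n_j)^+-\min(\mu,p_j)\min(n_j,k_j)\Big] \label{eq:polygon}
\end{align}
for $i\in\{1,2\}$ and $\mu\in\{0,p_1,\dots,p_M,1\}$.
\end{theorem}

When all $p_j$ equal $p$, the values $\mu=0,p,1$ in (\ref{eq:polygon}) give the three inequalities of \cite[Theorem~1]{MWD}.

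\begin{theorem}[GN setup capacity within a constant gap]\label{thm:GN}
In the GN setup,
\[
\mathcal{R}\ominus M\log24\ \subseteq\ \mathcal{C}\ \subseteq\ \mathcal{R}.
\]
\end{theorem}

Consider a multicarrier GN channel with bounded gains. Its \emph{LD companion} has the same state process and the field $\mathbb{F}_4$, and a link of gain $g$ is given the strength $\lfloor\log_2\max(1,|g|)\rfloor$.

\begin{theorem}[GN setup GDoF]\label{thm:gdof}
Let $\mathcal{C}_{GN}$ and $\mathcal{C}_{LD}$ be the capacity regions, in bits, of such a channel and of its companion. Then
\[
\mathcal{C}_{GN}\ominus9M\subseteq\mathcal{C}_{LD},\qquad \mathcal{C}_{LD}\ominus9M\subseteq\mathcal{C}_{GN}.
\]
In particular, take the symmetric bursty model with $|g_{D,j}|^2=SNR$ and $|g_{I,j}|^2=SNR^{\beta_j}$, for any real $\beta_j\ge0$. As $SNR\to\infty$, the region $\mathcal{C}_{GN}/\log SNR$ converges to the polygon (\ref{eq:polygon}) with $n_j=1$ and $k_j=\beta_j$.
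\end{theorem}

\begin{corollary}[separability]\label{cor:sep}
In the LD symmetric bursty model with all $n_j,k_j,p_j$ positive, let
\[
\mathcal{M}_j=\begin{cases}\{p_j\}&\text{if }k_j<2n_j,\\ [p_j,1]&\text{if }k_j=2n_j,\\ \{1\}&\text{if }k_j>2n_j.\end{cases}
\]
Then $C_{sym}$ equals the sum of the symmetric capacities of the subcarriers if and only if $\bigcap_j\mathcal{M}_j\ne\emptyset$.
\end{corollary}

\section{Outer bounds: LD and GN setups}\label{sec:outer}
We begin with the entropy inequality behind (\ref{eq:levels}). We then prove $\mathcal{C}\subseteq\mathcal{R}$ in both setups, and evaluate $\mathcal{R}$ in the LD setup.

\subsection{A weighted subset inequality}
In \cite{MWD}, equal marginals give a fractional partition, to which the Madiman--Tetali inequality \cite{MT} applies. With unequal marginals we use the chain rule argument behind that inequality and keep a separate weight for each level. Compare the level assignment of Tse and Yates \cite{TY} for fading broadcast channels.

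Let $X=(X_\ell)$ have entries in $\mathbb{F}$, indexed by levels $\ell=(j,l)$. Let $\sigma_j=(n_j,k_j)$ be random strengths, jointly independent of $X$. Put
\[
\mathcal{D}=\{(j,l):l\le n_j\},\quad\mathcal{K}=\{(j,l):l\le k_j\},\quad\mathcal{B}=\mathcal{D}\cup\mathcal{K},\quad\rho_\ell=\mathbb{P}(\ell\in\mathcal{B}),\quad p_\ell=\mathbb{P}(\ell\in\mathcal{K}).
\]

\begin{lemma}\label{lem:subset}
Suppose that the $n_j$ are constant, or that $\sigma_1,\dots,\sigma_M$ are independent. Then for $\mu\ge0$,
\[
\max_{P_X}\big[\mu H(X_{\mathcal{B}}|\sigma)-H(X_{\mathcal{K}}|\sigma)\big]=\sum_\ell(\mu\rho_\ell-p_\ell)^+.
\]
\end{lemma}
\begin{IEEEproof}
The right side is attained by independent uniform symbols on the levels with $\mu\rho_\ell>p_\ell$ and zeros elsewhere. It remains to prove the upper bound. For $\mu\ge1$ the bracket equals
\[
(\mu-1)H(X_{\mathcal{B}}|\sigma)+H(X_{\mathcal{B}\setminus\mathcal{K}}|X_{\mathcal{K}},\sigma)\le(\mu-1)\E|\mathcal{B}|+\E|\mathcal{B}\setminus\mathcal{K}|=\sum_\ell(\mu\rho_\ell-p_\ell).
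\]

Let $\mu\le1$, and suppose first that $\mathcal{D}$ is constant. Since $\mu H(X_{\mathcal{K}\setminus\mathcal{D}}|X_{\mathcal{D}},\sigma)\le H(X_{\mathcal{K}\setminus\mathcal{D}}|X_{\mathcal{K}\cap\mathcal{D}},\sigma)$, the bracket is at most $\mu H(X_{\mathcal{D}})-H(X_{\mathcal{K}\cap\mathcal{D}}|\sigma)$. Order $\mathcal{D}$, and let $h_\ell\in[0,1]$ be the entropy of $X_\ell$ given its predecessors in $\mathcal{D}$. The chain rule gives
\[
H(X_{\mathcal{D}})=\sum_{\ell\in\mathcal{D}}h_\ell,\qquad H(X_{\mathcal{K}\cap\mathcal{D}}|\sigma)\ge\sum_{\ell\in\mathcal{D}}p_\ell h_\ell.
\]
The bound follows because $\rho_\ell=1$ on $\mathcal{D}$.

Now suppose that the $\sigma_j$ are independent. Let $\mathcal{B}_j,\mathcal{K}_j$ be the parts of $\mathcal{B},\mathcal{K}$ in subcarrier $j$. Put $T_j=(\sigma_j,X_{\mathcal{B}_j})$ and $h_{j,l}=H(X_{j,l}|X_{j,1},\dots,X_{j,l-1},T_{<j})\in[0,1]$. Both $\mathcal{B}_j$ and $\mathcal{K}_j$ are initial segments, and $(\sigma_j,\dots,\sigma_M)$ is independent of $(X,T_{<j})$. Hence
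\[
H(X_{\mathcal{B}}|\sigma)=\sum_jH(X_{\mathcal{B}_j}|T_{<j},\sigma_j)=\sum_\ell\rho_\ell h_\ell,\qquad
H(X_{\mathcal{K}}|\sigma)\ge\sum_jH(X_{\mathcal{K}_j}|T_{<j},\sigma_j)=\sum_\ell p_\ell h_\ell,
\]
and the bound follows again.
\end{IEEEproof}

\subsection{Additional notation and two Gaussian estimates}
From now on $H$ denotes entropy relative to counting measure for discrete variables and to Lebesgue measure for continuous ones. The noise entropy is $\eta=0$ in the LD setup and $\eta=M\log\pi e$ in the GN setup. The following estimates are proved in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
Let $G$ be a complex $d\times c$ matrix.

(a) If $K\succeq0$, then $\log\det(I+GKG^*)\le\log\det(I+GG^*)+d\log(1+\tr K/d)$.

(b) Let $F,Z,\tilde Z$ be independent, where $\E\|F\|^2<\infty$, $Z\sim\mathcal{CN}(0,I)$ and $\E\tilde Z\tilde Z^*=vI$. Then
\[
I(F;GF+\tilde Z)\ge I(F;GF+Z)-c\log(1+v).
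\]
\end{lemma}

By part (a), Jensen's inequality and the moment assumption, the GN entropies in this section are finite and $\mathcal{T}_i$ is bounded. The set $\mathcal{T}_i$ is also convex, because a time-sharing variable can be included in $Q$.

\subsection{Proof of outer bound (\ref{eq:region})}
Take a code of length $N$ and let $Q_t=(W_1,Y_1^{t-1})$. Then $X_1[t]$ is a function of $(Q_t,\bS)$. Put
\[
a[t]=I\big(X_2[t];D_2[t]X_2[t]+Z_2[t],V_2[t]\mid Q_t,\bS\big),\qquad b[t]=I(X_2[t];V_2[t]\mid Q_t,\bS).
\]
By Fano's inequality at $Rx_1$, with $\epsilon_N\to0$,
\begin{align}
N(R_1-\epsilon_N)&\le I(W_1;Y_1^N|\bS)\le\sum_t\big[H(Y_1[t]|\bS)-H(V_2[t]|Q_t,\bS)\big]\nonumber\\
&=\sum_t\big[H(Y_1[t]|\bS)-\eta\big]-\sum_tb[t]\stackrel{(a)}{\le}N\Gamma_1-\sum_tb[t]. \label{eq:conv1}
\end{align}
In the LD setup, (a) holds because $Y_1[t]$ lies in the column space of $[D_1[t]\;\,C_2[t]]$. In the GN setup, let $K[t]$ be the second moment matrix of $(X_1[t],X_2[t])$ given $\bS$. Then $\frac1N\sum_t\E\tr K[t]\le2M$, and (a) follows from the Gaussian entropy bound, Lemma~\ref{lem:gauss}(a) with $d=M$, and Jensen's inequality.

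By Fano's inequality at $Rx_2$,
\begin{align}
N(R_2-\epsilon_N)&\le I(W_2;Y_1^N,Y_2^N|W_1,\bS)\nonumber\\
&\stackrel{(b)}{=}\sum_t\big[H(Y_1[t],Y_2[t]\mid Q_t,Y_2^{t-1},\bS)-2\eta\big]\stackrel{(c)}{\le}\sum_ta[t]. \label{eq:conv2}
\end{align}
Step (b) holds because the messages, the states and the past outputs determine both inputs. In (c) we drop $Y_2^{t-1}$ from the conditioning and subtract the contribution of $X_1[t]$.

Now choose $t$ uniformly from $\{1,\dots,N\}$, run the first $t-1$ slots of the code on the states $S[1-t],\dots,S[-1]$, and output $Q=(t,Q_t)$ and $X=X_2[t]$. This is a test input. By stationarity its information and leakage are $\frac1N\sum_ta[t]$ and $\frac1N\sum_tb[t]$. Thus $\sum_t(\mu a[t]-b[t])\le N\Phi_2(\mu)$. Adding $\mu$ times (\ref{eq:conv2}) to (\ref{eq:conv1}) proves (\ref{eq:region}) for $i=1$. The case $i=2$ is the same.

\subsection{Evaluation of the outer bound: LD setup}
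\subsubsection{Proof of (\ref{eq:oneslot})}
For a test input, let $P^*$ be the conditional law of $X$ given $(Q,\bS)$. It is a function of $(Q,S_{<0})$, and $Q$ is independent of $S[0]$ given $S_{<0}$. Hence
\[
\mu a_i-b_i=\E\psi(P^*,S[0])=\E\int\psi(P^*,s)\nu(ds),
\]
which proves ``$\le$''.

There are only finitely many matrices over $\mathbb{F}$ of the given size. So for $\epsilon>0$ there is a finite set $\mathcal{P}$ of distributions such that every $\psi(P,\cdot)$ is uniformly within $\epsilon$ of some $\psi(P',\cdot)$ with $P'\in\mathcal{P}$. Draw $X$ from the $P'\in\mathcal{P}$ that maximizes $\E[\psi(P',S[0])\mid S[-m],\dots,S[-1]]$. Then $\mu a_i-b_i$ is the expectation of this maximum. By martingale convergence it tends to $\E\max_{P'\in\mathcal{P}}\int\psi(P',s)\nu(ds)$ as $m\to\infty$. This proves ``$\ge$''.

\subsubsection{Proof of (\ref{eq:levels})}
In a multicarrier channel, $(D_iX,C_iX)$ is equivalent to $X_{\mathcal{B}}$ and $C_iX$ is equivalent to $X_{\mathcal{K}}$. Apply Lemma~\ref{lem:subset} inside (\ref{eq:oneslot}), with strengths drawn from $\nu$.

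\subsubsection{Proof of (\ref{eq:polygon})}
Here $\Gamma_1=\Gamma_2=\Gamma=\sum_j[n_j+p_j(k_j-n_j)^+]$. For $\mu\le1$, (\ref{eq:levels}) gives
\[
\Phi_i(\mu)=\sum_j\big[\mu n_j-\min(\mu,p_j)\min(n_j,k_j)\big].
\]
This function is affine between consecutive points of $\{0,p_1,\dots,p_M,1\}$, so those points suffice on $[0,1]$. For $\mu>1$ we have $\Phi_i(\mu)=\Phi_i(1)+(\mu-1)\Gamma$, so the inequality follows from those for $\mu=0$ and $\mu=1$.

\section{Inner bounds: LD and GN setups}\label{sec:inner}
We first rewrite $\mathcal{R}$ in a form suited to coding. The proof is in Appendix~\ref{app:box}.

\begin{lemma}\label{lem:box}
If $(R_1,R_2)\in\mathcal{R}$, there are pairs $(a_i,b_i)$ in the closure of $\mathcal{T}_i$ such that $R_i\le\min\{a_i,\Gamma_i-b_{i'}\}$ for $i=1,2$.
\end{lemma}

Since $\mathcal{C}$ is closed, Theorems~\ref{thm:LD} and \ref{thm:GN} follow from Section~\ref{sec:outer}, Lemma~\ref{lem:box} and the next statement.

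\begin{proposition}\label{prop:inner}
Let $g=0$ in the LD setup and $g=M\log24$ in the GN setup. For any $(a_i,b_i)\in\mathcal{T}_i$, the pair of rates $R_i=(\min\{a_i,\Gamma_i-b_{i'}\}-g)^+$ belongs to $\mathcal{C}$.
\end{proposition}

Sections~\ref{sec:scheme} and \ref{sec:decode} describe and analyse the scheme. Sections~\ref{sec:innerLD} and \ref{sec:innerGN} compute its rates, which proves the proposition. We then turn to separability and examples.

\subsection{Fresh symbols and hashed histories}\label{sec:scheme}
Fix a test input for each user, with a common window length $m$. The transmitters stay silent for $m$ initial slots, numbered $1-m,\dots,0$. This does not affect the rates. In slot $t\in\{1,\dots,N\}$, $Tx_i$ sends
\begin{align}
X_i[t]=\kappa\big(F_i[t](W_i)+U_i[t](A_i^{t-1})\big), \label{eq:input}
\end{align}
where $\kappa=1$ in the LD setup and $\kappa=\sqrt{0.499}$ in the GN setup. The ingredients are as follows.
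\begin{itemize}
\item \emph{Fresh symbols.} Draw $Q_i[t]$ from the conditional law of $Q$ in the test input of user $i$, given the window $S[t-m],\dots,S[t-1]$. For each message $w$, draw $F_i[t](w)$ from the conditional law of $X$ given $Q_i[t]$ and this window. Each draw uses its own independent uniform seed.
\item \emph{Records.} After slot $t$, feedback lets $Tx_i$ compute
\[
O_i[t]=\big(C_i[t]X_i[t],\;V_{i'}[t]\big),
\]
the interference that it caused and the interference that its receiver suffered. In the LD setup, $A_i[t]=O_i[t]$. In the GN setup, $A_i[t]$ is the point of the lattice $\sqrt{15}\,(\mathbb{Z}+\mathrm{i}\mathbb{Z})^{2M}$ nearest to $O_i[t]+\Theta_i[t]$. The dithers $\Theta_i[t]$ are independent and uniform on the Voronoi cell of the origin.
\item \emph{Hash tables.} For each $i$, $t$ and each of the countably many histories $\alpha^{t-1}$, draw an independent entry $U_i[t](\alpha^{t-1})$. It is uniform on $\mathbb{F}^q$ in the LD setup and $\mathcal{CN}(0,I)$ in the GN setup.
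\end{itemize}
The seeds, dithers and tables form a random codebook known to all terminals.

Write $F_i[t]$ and $U_i[t]$ for the symbols actually used in (\ref{eq:input}), and put $U=(U_1,U_2)$ and $A=(A_1,A_2)$. The receivers know
\[
\Sigma_0[t]=(S[t-m],\dots,S[t],Q_1[t],Q_2[t]),\qquad\Sigma[t]=(\Sigma_0[t],\Theta_1[t],\Theta_2[t]),
\]
where the dithers are absent in the LD setup.

The histories $A^{t-1}$ do not depend on the tables of time $t$ or later. Hence the $U_i[t]$ are i.i.d.\ and independent of the messages, states, seeds, dithers and noises. It follows that $(\Sigma,F_1,F_2,U,X_1,X_2,Y_1,Y_2,A)[t]$ is a fixed function of a window of $\bS$ and of the $t$-th term of an i.i.d.\ sequence independent of $\bS$. It is therefore stationary and ergodic. We omit $t$ when referring to its one-slot law. Under this law $F_1,F_2,U_1,U_2$ are independent given $\Sigma$.

\subsection{Decoding}\label{sec:decode}
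We treat $Rx_1$; the argument for $Rx_2$ is the same. Define
\begin{align*}
L_0=I(F_1,U;Y_1|\Sigma),\qquad L_r=I(F_1;Y_1,A_r|U,\Sigma)\ \ (r=1,2),\qquad\delta=H(A_2|Y_1,F_1,U,\Sigma).
\end{align*}
The next lemma is a noisy network coding bound in the sense of \cite{LKEC}. We give a direct proof that covers ergodic states.

\begin{lemma}\label{lem:decode}
If $R_1<\min\{L_0-\delta,\,L_1-\delta,\,L_2\}$, then $Rx_1$ can decode with error probability, averaged over the codebook, tending to $0$. This holds for every $R_2$.
\end{lemma}
\begin{IEEEproof}
\emph{The decoder.} Let $f(y,\alpha|x,u,\sigma)$ be the one-slot conditional density of $(Y_1,A)$ given $(F_1,U,\Sigma)$. The decoder chooses a message $w$ that maximizes
\[
\Lambda(w)=\sum_{\alpha_1^N,\alpha_2^N}\ \prod_{t=1}^Nf\Big(Y_1[t],\alpha[t]\;\Big|\;F_1[t](w),\,U_1[t](\alpha_1^{t-1}),\,U_2[t](\alpha_2^{t-1}),\,\Sigma[t]\Big).
\]
Keeping only the term of the true histories gives
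\[
\Lambda(W_1)\ge\Lambda_0:=\prod_tf(Y_1[t],A[t]\mid F_1[t],U[t],\Sigma[t]),
\]
and $\Lambda_0>0$ almost surely. An error thus implies $\sum_{w\ne W_1}\Lambda(w)\ge\Lambda_0$.

\emph{A wrong message.} For $J,J'\subseteq\{1,2\}$, let $f_{J,J'}$ be the conditional density of $(Y_1,A_J)$ given $(U_{J'},\Sigma)$. It is obtained from $f$ by summing over the $\alpha_r$ with $r\notin J$ and averaging over $F_1$ and the $U_r$ with $r\notin J'$. Put
\[
\imath_{J,J'}[t]=\log\frac{f(Y_1[t],A[t]\mid F_1[t],U[t],\Sigma[t])}{f_{J,J'}(Y_1[t],A_J[t]\mid U_{J'}[t],\Sigma[t])}.
\]

Let $\mathcal{G}$ be generated by the messages, the noises, all $\Sigma[t]$, and the symbols $F_i[t],U_i[t]$ actually used. Given $\mathcal{G}$, the symbols $F_1[t](w)$ for $w\ne W_1$ and the table entries off the true histories are independent. The former have the law of $F_1$ given $\Sigma=\Sigma[t]$, and the latter keep their prior law. Indeed, the event that the histories take a prescribed value involves only the table entries along that value.

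Fix $w\ne W_1$ and a term of $\Lambda(w)$. Let $\tau_r$ be the first time at which $\alpha_r[t]\ne A_r[t]$, with $\tau_r=N+1$ if there is none, and let $J_t=\{r:\tau_r>t\}$. In slot $t$ this term reads the true entry of table $r$ exactly when $r\in J_{t-1}$. Its $N$ factors are independent given $\mathcal{G}$, and factor $t$ has conditional mean
\[
f_{\{1,2\},J_{t-1}}(Y_1[t],\alpha[t]\mid U_{J_{t-1}}[t],\Sigma[t]).
\]
Sum the product of these means over the terms with a given $(\tau_1,\tau_2)$. We get an upper bound by retaining only the constraints $\alpha_r[t]=A_r[t]$ for $r\in J_t$, and the sum then factorizes over $t$. Therefore
\[
\E[\Lambda(w)|\mathcal{G}]\le\sum_{\tau_1,\tau_2}\prod_tf_{J_t,J_{t-1}}(Y_1[t],A_{J_t}[t]\mid U_{J_{t-1}}[t],\Sigma[t]).
\]
Since $\Lambda_0$ is $\mathcal{G}$-measurable, Markov's inequality gives
\begin{align}
\mathbb{P}(\text{error}\mid\mathcal{G})\le(N+1)^2\exp\Big(NR_1-\min_{\tau_1,\tau_2}\sum_{t=1}^N\imath_{J_t,J_{t-1}}[t]\Big). \label{eq:markov}
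\end{align}

\emph{The exponent.} Each $\imath_{J,J'}$ is integrable. This is clear in the LD setup. In the GN setup all the densities are at most $\pi^{-M}$ almost everywhere, because $Y_1$ contains independent Gaussian noise. Their negative logarithms are thus nonnegative. The means of these are conditional entropies, which are finite because $\E\log(1+\|Y_1\|+\|A\|)<\infty$.

By the ergodic theorem, almost surely
\[
\max_{t\le N}\Big|\sum_{s\le t}\big(\imath_{J,J'}[s]-\E\imath_{J,J'}\big)\Big|=o(N)\qquad\text{for all }J,J'.
\]
The set $J_t$ changes at most twice. So $\{1,\dots,N\}$ splits into at most two single slots and at most three intervals on which $J_t=J_{t-1}$ is constant. The minimum in (\ref{eq:markov}) is therefore at least $N\min_J\E\imath_{J,J}-o(N)$. By the chain rule,
\begin{align}
\E\imath_{J,J}=I(F_1,U_{J^c};Y_1,A_J|U_J,\Sigma)-H(A_{J^c}|Y_1,A_J,F_1,U,\Sigma). \label{eq:cuts}
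\end{align}
The first term equals $L_0$ if $J=\emptyset$ and is at least $L_r$ if $r\in J$. The variables $(Y_1,F_1,U,\Sigma)$ determine $X_1$ and $V_2$, and hence $A_1$. So the subtracted entropy is at most $\delta$, and it vanishes if $2\in J$. Thus $\min_J\E\imath_{J,J}>R_1$, and the right side of (\ref{eq:markov}) tends to $0$ almost surely. Bounded convergence, applied to the left side, finishes the proof.
\end{IEEEproof}

In the GN setup $\E|x_{i,j}|^2\le2\kappa^2<1$, so by the ergodic theorem the power constraints hold with probability tending to $1$. We let a transmitter fall silent if it is about to violate them, which adds $o(1)$ to the error probability. A user of rate $0$ has a single message and still follows (\ref{eq:input}). Finally, we fix a codebook for which the sum of the two error probabilities is at most its average.

\subsection{Achievable rates: LD setup}\label{sec:innerLD}
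Both records are equivalent to $(V_1,V_2)$, so $\delta=0$. Given $(U,\Sigma)$, the pair $(Y_1,A_r)$ determines $(D_1F_1,C_1F_1)$, so $L_1,L_2\ge a_1$. Given $\Sigma$, the pair $(X_1,X_2)$ is uniform, so
\[
L_0=H(Y_1|\Sigma)-H(C_2F_2|\Sigma)=\Gamma_1-b_2.
\]
Lemma~\ref{lem:decode} now gives Proposition~\ref{prop:inner} in the LD setup. This completes the proof of Theorem~\ref{thm:LD}.

\subsection{Achievable rates: GN setup}\label{sec:innerGN}
We use the basic property of dithered quantization \cite{ZF}: $A_r-\Theta_r=O_r+E_r$, where $E_r$ is uniform on the Voronoi cell and independent of $(F_1,F_2,U,Z_1,Z_2,\Sigma_0)$. Each complex coordinate of $E_r$ is uniform on a centred square of area $15$, so $\E E_rE_r^*=\frac52I$. Write $E_r=(E_r',E_r'')$ according to the two halves of $O_r$.

\paragraph*{Bound on $\delta$}
Let $T=(Y_1,F_1,U,\Sigma_0)$. The dither $\Theta_1$ is independent of $(A_2,\Theta_2,T)$, and $\Theta_2$ is independent of $T$. The map $(A_2,\Theta_2)\mapsto A_2-\Theta_2$ is a measure-preserving bijection from (lattice)$\times$(cell) onto $\mathbb{C}^{2M}$. Hence
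\[
\delta=H(A_2|\Theta_2,T)=H(O_2+E_2|T)-2M\log15.
\]
Now $O_2=(V_2,C_1X_1)+(-Z_1,Z_2)$, and $T$ determines the first summand. Therefore
\begin{align}
\delta\le2M\log\big(\tfrac72\pi e\big)-2M\log15<M\log3.971. \label{eq:delta}
\end{align}

\paragraph*{Bound on $L_0$}
We have $L_0=H(Y_1|\Sigma)-H(\kappa C_2F_2+Z_1|\Sigma)$. Since $\kappa\le1$, data processing shows that the last entropy is at most $\eta+b_2$. Also
\[
H(Y_1|\Sigma)\ge H(Y_1|F_1,F_2,\Sigma)=\eta+\E\log\det\big(I+\kappa^2(D_1D_1^*+C_2C_2^*)\big)\ge\eta+\Gamma_1-M\log(3/\kappa^2).
\]
Thus
\begin{align}
L_0\ge\Gamma_1-b_2-M\log6.013. \label{eq:L0}
\end{align}

\paragraph*{Bounds on $L_1$ and $L_2$}
The dithers are independent of $(F_1,U,\Sigma_0)$, so
\[
L_r=I(F_1;Y_1,A_r,\Theta_1,\Theta_2\mid U,\Sigma_0).
\]
From $Y_1$ and $O_r+E_r$ one can form
\[
(D_1X_1-E_1'',\;C_1X_1+E_1')\ \text{ if }r=1,\qquad(D_1X_1+Z_1-E_2',\;C_1X_1+Z_2+E_2'')\ \text{ if }r=2.
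\]
Remove the contribution of $U_1$ and divide by $\kappa$. The result is $GF_1+\tilde Z$, where $G$ is the $2M\times M$ matrix that stacks $D_1$ and $C_1$. The noise $\tilde Z$ is independent of $(F_1,U,\Sigma_0)$. Its covariance is $\frac{5}{2\kappa^2}I$ for $r=1$ and $\frac{7}{2\kappa^2}I$ for $r=2$. Lemma~\ref{lem:gauss}(b), applied conditionally on $\Sigma_0$, gives
\begin{align}
L_1\ge a_1-M\log6.011,\qquad L_2\ge a_1-M\log8.015. \label{eq:L12}
\end{align}

Since $3.971\times6.013<24$, inequalities (\ref{eq:delta})--(\ref{eq:L12}) show that
\[
\min\{L_0-\delta,L_1-\delta,L_2\}\ge\min\{a_1,\Gamma_1-b_2\}-M\log24.
\]
This proves Proposition~\ref{prop:inner} in the GN setup, and with it Theorem~\ref{thm:GN}.

\subsection{Multicarrier separability}
We prove Corollary~\ref{cor:sep}. By Theorem~\ref{thm:LD}(c),
\[
C_{sym}=\sum_jn_j+\min_{0\le\mu\le1}\sum_j\phi_j(\mu),\qquad\phi_j(\mu)=\frac{p_j(k_j-n_j)^+-\min(\mu,p_j)\min(n_j,k_j)}{1+\mu}.
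\]
Subcarrier $j$ alone has symmetric capacity $n_j+\min\phi_j$. Separation is thus optimal exactly when the $\phi_j$ have a common minimizer in $[0,1]$. On $[0,p_j]$ the function $\phi_j$ is strictly decreasing. On $[p_j,1]$ its numerator is constant and has the sign of $k_j-2n_j$. Its set of minimizers is therefore $\mathcal{M}_j$, as claimed.

\subsection{Toy example revisited}
For the channel of the Introduction, (\ref{eq:polygon}) reduces to $R_i+\frac12R_{i'}\le2$ and $R_1+R_2\le\frac52$. Hence $C_{sym}=\frac54$. Separation fails because $\mathcal{M}_1=\{\frac12\}$ and $\mathcal{M}_2=\{1\}$. The next two examples use (\ref{eq:levels}) with one subcarrier and one level.

\begin{example}[bursts with memory]
Let the direct links be always on. Let both cross links follow a binary Markov chain that changes state with probability $\epsilon\in(0,\frac12]$. Then $\Gamma_i=1$ and $\Phi_i(\mu)=\frac12(\mu-\epsilon)^++\frac12(\mu-1+\epsilon)^+$. The ratio $(1+\Phi_i(\mu))/(1+\mu)$ is smallest at $\mu=1-\epsilon$, so
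\[
C_{sym}=\frac{3-2\epsilon}{4-2\epsilon}.
\]
This rises from the memoryless value $\frac23$ towards $\frac34$ as the bursts get longer. Prediction probabilities play a similar role in erasure broadcast channels with memory \cite{HS}.
\end{example}

\begin{example}[binary fading with any joint law]
Let the four binary links be i.i.d.\ in time, with an arbitrary joint law. Let $\rho_i>0$ be the probability that some link leaving $Tx_i$ is on, and let $c_i$ be the probability that its cross link is on. Here $\Gamma_i$ is the probability that some link entering $Rx_i$ is on. Since $\Phi_i(\mu)=(\mu\rho_i-c_i)^+$, the capacity region is given by
\[
R_i\le\rho_i,\qquad R_{i'}+\frac{c_i}{\rho_i}R_i\le\Gamma_{i'},\qquad i=1,2.
\]
For independent Bernoulli($p$) links, $c_i=p$ and $\rho_i=\Gamma_i=p(2-p)$, and we recover \cite[Theorem~3]{VMA}.
\end{example}

\section{GDoF: GN setup}\label{sec:gdof}
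We now prove Theorem~\ref{thm:gdof}. By Lemma~\ref{lem:box} and Proposition~\ref{prop:inner}, it suffices to compare test inputs of the two channels; no feedback code has to be translated. The comparison uses binary expansions, in the manner of \cite{ADT,BT,TY}. All quantities in this section are in bits.

Floors of complex numbers are taken in the real and imaginary parts separately. For $l\ge1$, the $l$-th \emph{digit} of $x\in\mathbb{C}$ is $\lfloor2^lx\rfloor\bmod2$. It takes four values, which we identify with $\mathbb{F}_4$. The next lemma is proved in Appendix~\ref{app:digits}.

\begin{lemma}\label{lem:digits}
Let $\gamma_j\ge0$ and integers $k_j\ge0$ satisfy $\gamma_j^2\le8\cdot4^{k_j}$, with $\gamma_j\ge2^{k_j}$ whenever $k_j\ge1$. Let $X\in\mathbb{C}^M$ have finite second moments, and let $y_j=\gamma_jx_j+z_j$ with independent $\mathcal{CN}(0,1)$ noises. Let $T$ consist of the first $k_j$ digits of $x_j$, for all $j$. Then
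\[
H(T)-4M\le I(X;Y)\le H(T)+H(\lfloor X\rfloor)+M\log5.
\]
Moreover, $H(\lfloor X\rfloor)\le M\log27$ if $\E|x_j|^2\le1$ for all $j$.
\end{lemma}

We apply the two-sided bound conditionally on $(Q,\bS)$. For the leakage in (\ref{eq:ab}), take $\gamma_j$ to be the modulus of the cross gain and $k_j=k_{i,j}$. For the information, maximal ratio combining reduces the two outputs of subcarrier $j$ to one. Then $\gamma_j^2$ is the sum of the two squared moduli, and we take $k_j=\max(n_{i,j},k_{i,j})$. In both cases the hypotheses hold, and $H(T|Q,\bS)$ is the corresponding quantity of the companion when its levels carry the digits of $X$.

Next, if the two gains $g,g'$ entering a receiver have larger strength $k$, then $4^k\le1+|g|^2+|g'|^2\le9\cdot4^k$. Hence
\begin{align}
\Gamma_i^{LD}\le\Gamma_i^{GN}\le\Gamma_i^{LD}+M\log27\le\Gamma_i^{LD}+5M. \label{eq:gammas}
\end{align}

\subsection{From the GN setup to the LD setup}
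The digits of a GN test input form an LD test input. Since $H(\lfloor X\rfloor|Q,\bS)\le M\log27$ and $\log(27\cdot5)<8$, Lemma~\ref{lem:digits} gives
\[
a_i^{LD}\ge a_i^{GN}-8M,\qquad b_i^{LD}\le b_i^{GN}+4M.
\]
By (\ref{eq:gammas}), $\min\{a_i,\Gamma_i-b_{i'}\}$ decreases by at most $9M$. The GN outer bound, Lemma~\ref{lem:box} and the LD case of Proposition~\ref{prop:inner} now give $\mathcal{C}_{GN}\ominus9M\subseteq\mathcal{C}_{LD}$.

\subsection{From the LD setup to the GN setup}
Given an LD test input, let $x_j$ have integer part $0$, and let its digits be the $q_j$ levels of subcarrier $j$ followed by zeros. Subtracting $(1+\mathrm{i})/2$ from $x_j$ makes its power at most $\frac12$ and changes no mutual information. We obtain a GN test input with
\[
a_i^{GN}\ge a_i^{LD}-4M,\qquad b_i^{GN}\le b_i^{LD}+M\log5.
\]
By (\ref{eq:gammas}), $\min\{a_i,\Gamma_i-b_{i'}\}$ decreases by at most $4M$. Since $4+\log24<9$, the LD outer bound, Lemma~\ref{lem:box} and the GN case of Proposition~\ref{prop:inner} give $\mathcal{C}_{LD}\ominus9M\subseteq\mathcal{C}_{GN}$.

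For the last assertion of Theorem~\ref{thm:gdof}, the companion has $n_j=\lfloor\frac12\log SNR\rfloor$ and $k_j=\lfloor\frac{\beta_j}2\log SNR\rfloor$, with two bits per level. The right sides of (\ref{eq:polygon}) are continuous and homogeneous of degree one in the strengths, and they are positive at $n_j=1$, $k_j=\beta_j$. Dividing by $\log SNR$ and passing to the limit completes the proof.

\appendix
\subsection{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}
(a) Put $P=(I+GG^*)^{1/2}$ and $B=P^{-1}G$, so that $\|B\|\le1$. Then
\[
I+GKG^*\preceq P(I+BKB^*)P.
\]
Also $\tr BKB^*\le\tr K$, so the arithmetic-geometric mean inequality gives $\det(I+BKB^*)\le(1+\tr K/d)^d$. Take determinants.

(b) Let $\Pi$ map a vector to its coordinates along an orthonormal basis of the column space of $G$. There are at most $c$ such coordinates, and $\Pi(GF+Z)$ is a sufficient statistic of $GF+Z$ for $F$. Hence
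\begin{align*}
I(F;GF+Z)&\le I(F;GF+\tilde Z)+I\big(F;\Pi(GF+Z)\mid GF+\tilde Z\big)\\
&\le I(F;GF+\tilde Z)+H(\Pi(Z-\tilde Z))-H(\Pi Z)\\
&\le I(F;GF+\tilde Z)+c\log(1+v).
\end{align*}

\subsection{Proof of Lemma~\ref{lem:box}}\label{app:box}
We show that the closure of $\mathcal{T}_2$, a compact convex set, meets the quadrant $\{(a,b):a\ge R_2,\ b\le\Gamma_1-R_1\}$. If it does not, the two sets are strictly separated by a linear functional that is bounded below on the quadrant. So there are $\mu,\lambda\ge0$ with
\[
\mu R_2-\lambda(\Gamma_1-R_1)>\sup_{(a,b)\in\mathcal{T}_2}(\mu a-\lambda b).
\]
As $\mathcal{T}_2$ is bounded, this remains true when $\lambda$ is increased slightly. We may thus assume $\lambda>0$ and rescale to $\lambda=1$, which contradicts (\ref{eq:region}). The same argument applies to $\mathcal{T}_1$.

\subsection{Proof of Lemma~\ref{lem:digits}}\label{app:digits}
Put $\xi_j=2^{k_j}x_j$. The pair $(T,\lfloor X\rfloor)$ is equivalent to $(\lfloor\xi_j\rfloor)_j$. Given these values, $x_j$ lies in a square of side $2^{-k_j}$, so $\gamma_jx_j$ has variance at most $\frac12\gamma_j^24^{-k_j}\le4$. Thus $I(X;Y|T,\lfloor X\rfloor)\le M\log5$, which gives the upper bound.

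For the lower bound,
\[
I(X;Y)\ge I(T;Y)\ge H(T)-\sum_{j:k_j\ge1}H(\lfloor\xi_j\rfloor\mid y_j).
\]
If $k_j\ge1$, then $y_j$ is equivalent to $\xi_j+z'$, where $z'$ is independent noise of variance at most $1$. Let $\upsilon$ be independent and uniform on the unit square. It has variance $\frac16$, and $\xi_j-\lfloor\xi_j\rfloor$ has variance at most $\frac12$. Therefore
\[
H(\lfloor\xi_j\rfloor\mid y_j)=H(\lfloor\xi_j\rfloor+\upsilon\mid\xi_j+z')\le H(\lfloor\xi_j\rfloor-\xi_j+\upsilon-z')\le\log\big(\tfrac53\pi e\big)<4.
\]

Finally, if $\E|x_j|^2\le1$, then $\lfloor x_j\rfloor$ has standard deviation at most $1+1/\sqrt2$. Hence
\[
H(\lfloor x_j\rfloor)=H(\lfloor x_j\rfloor+\upsilon)\le\log\Big(\pi e\big((1+1/\sqrt2)^2+\tfrac16\big)\Big)<\log27.
\]

\end{document}
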